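# Axion as a cold dark matter candidate: Proof for exact solutions of Einstein's equations

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that a coherently oscillating classical axion of mass $m$ behaves as cold dark matter (CDM) in Einstein's gravity, without replacing the field equations by their time average. Every smooth irrotational zero-pressure cosmology with compact slices and positive density is the $m\to\infty$ limit of exact axion solutions, on any closed time interval before shell crossing. Perturbations of arbitrary amplitude, gravitational waves, spatial curvature, the cosmological constant and the axion self-interaction are all included. For the same initial geometry the two metrics differ by $O(m^{-2})$, and this rate is optimal. If the CDM model approaches de Sitter expansion, the axion solution exists for all future time, and the relative errors in the metric and the density remain $O(m^{-1})$ forever. We also derive the complete $m^{-2}$ corrections to the relativistic continuity and Euler equations, with an $O(m^{-3})$ remainder. Besides the known axion pressure term, they contain curvature, shear and expansion terms, and a contact interaction induced by the oscillating metric.

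## 1. Introduction

A homogeneous axion oscillating about the minimum of its potential has vanishing mean pressure, which makes it a candidate for the CDM [1]. Structure formation requires the same behaviour of an inhomogeneous axion. In Einstein's gravity this was examined to linear order in [2] and to second order in [3]. Noh, Hwang and Park reached the third order [4], and then the fully nonlinear order in a flat background without tensor-type perturbations [5].

The nonlinear analyses [3–5] are formal. They assume an oscillating form for the field, put the time-averaged energy-momentum tensor into Einstein's equations, and discard terms of higher order in $H/m$, where $H$ is the Hubble parameter. They do not show that an exact solution stays near the averaged one. This needs proof, because the discarded oscillating pressure is as large as the density and drives an oscillation of the metric [6].

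Later work has restored the oscillations in restricted settings. There are effective theories for linear perturbations [7, 8] and for weak gravitational fields [9], and there are post-Newtonian treatments [10]. A formal large-mass limit is known in spherical symmetry [11], and averaging theorems are known for homogeneous models [12]. Rigorous results of a related kind concern Klein–Gordon fields without gravity [13] and high-frequency gravitational waves, whose limit is massless matter [14]. With a positive cosmological constant $\Lambda$, future stability is known separately for a scalar field with a fixed potential [15] and for dust [16]. We know of no theorem comparing the axion with the CDM in Einstein's gravity without symmetry.

Here we give such a comparison.

- Theorem 1 shows that exact axion solutions converge to the CDM solution, and gives their expansion to all orders in $1/m$.
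- Theorem 2 gives the covariant equations obeyed by the non-oscillating part of the exact solution through order $m^{-2}$. Their fluid form, Eqs. (39)–(41), contains the hydrodynamic equations of [4, 5] together with the terms of that order omitted there.
- Theorem 3 extends the convergence to infinite time for $\Lambda>0$.

Readers interested mainly in the fluid equations may read Sec. 4.1 and the three statements, and then turn to Sec. 5. The method is as follows. In a general gauge, a change in the lapse function enters the Klein–Gordon equation multiplied by a power of $m$, which obstructs estimates uniform in $m$. We use geodesic slicing and a parallel-propagated frame, in which Fournodavlos and Smulevici wrote the vacuum equations in symmetric hyperbolic form [17]. When the axion is added to their system, the only large term is a constant antisymmetric matrix, which drops out of every energy estimate. The techniques of singular limits [18] and nonlinear geometric optics [19] then apply.

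We set $c=\hbar=8\pi G=1$, restoring $G$ in Sec. 5, and write $\epsilon\equiv1/m$.

## 2. Metric and fluid quantities

Let $\Sigma$ be a compact orientable three-manifold without boundary. It carries a global frame $X_\alpha$, which we fix, together with a volume form. We write $\|\cdot\|_s$ for the $L^2$ Sobolev norm with $s$ derivatives along the $X_\alpha$. Constants $C$ never depend on $m$.

In Gaussian normal coordinates the metric is

$$ds^2=-dt^2+h(t),\tag{1}$$

where $h(t)$ is an arbitrary Riemannian metric on $\Sigma$, with covariant derivative $D$ and Laplacian $\Delta$. Let $e_i=e_i^\alpha X_\alpha$ be an orthonormal frame, parallel-propagated along $e_0=\partial_t$. We define

$$k_{ij}\equiv g(\nabla_{e_i}e_0,e_j)\equiv\sigma_{ij}+\tfrac13\theta\delta_{ij},\qquad \Gamma_{ijl}\equiv h(D_{e_i}e_j,e_l)=-\Gamma_{ilj},\qquad \Gamma_j\equiv\Gamma_{ljl},\tag{2}$$

where $\sigma_{ij}$ is tracefree. The structure equations and the Gauss–Codazzi relations are [17]

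$$\partial_te_i=-k_{ij}e_j,\qquad \partial_t\Gamma_{ijl}+k_{iq}\Gamma_{qjl}=D_jk_{li}-D_lk_{ji},\tag{3}$$

$$\partial_tk_{ij}+\theta k_{ij}+R^{(3)}_{ij}=R_{ij},\qquad \partial_t\theta+k_{ij}k_{ij}=-R_{00},\tag{4}$$

$$R^{(3)}+\theta^2-k_{ij}k_{ij}=2G_{00},\qquad M_j\equiv D_qk_{qj}-D_j\theta-R_{0j}=0.\tag{5}$$

Denoting constant-coefficient contractions by $*$, we have

$$R^{(3)}_{ij}=e_l\Gamma_{(ij)l}-e_{(i}\Gamma_{j)}+\Gamma*\Gamma,\qquad R^{(3)}=-2e_j\Gamma_j+\Gamma*\Gamma.\tag{6}$$

Following [17], we add the constraints (5) to the evolution equations:

$$\partial_tk_{ij}=-R^{(3)}_{ij}+\tfrac12\delta_{ij}R^{(3)}-\theta\sigma_{ij}-\tfrac12\delta_{ij}\sigma_{ql}\sigma_{ql}+R_{ij}-\delta_{ij}G_{00},\tag{7}$$

$$\partial_t\Gamma_{ijl}=-k_{iq}\Gamma_{qjl}+D_jk_{li}-D_lk_{ji}+\delta_{il}M_j-\delta_{ij}M_l.\tag{8}$$

The terms containing spatial derivatives in $k_{ij}\partial_tk_{ij}+\frac12\Gamma_{ijl}\partial_t\Gamma_{ijl}$ then add up to

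$$e_l\left(-k_{ij}\Gamma_{ijl}+k_{lj}\Gamma_j-\theta\Gamma_l\right).\tag{9}$$

Thus the principal part is symmetric for the inner product $k_{ij}k_{ij}+\frac12\Gamma_{ijl}\Gamma_{ijl}$, which we use in all norms.

By a *CDM solution* we mean a smooth solution of Einstein's equations with a constant $\Lambda$ of any sign and a zero-pressure fluid of density $\rho_c>0$ flowing along $\partial_t$. Any irrotational dust flow orthogonal to a compact slice has this form until its flow lines cross. We label CDM quantities by a subscript $c$. They obey the first of Eqs. (3) and Eqs. (7) and (8), with

$$R_{0j}=0,\qquad R_{ij}-\delta_{ij}G_{00}=-\tfrac12\rho_c\delta_{ij},\qquad \partial_t\rho_c=-\theta_c\rho_c,\tag{10}$$

and the constraints (5) with $G_{00}=\rho_c+\Lambda$.

## 3. Minimally coupled scalar field

The exact equations are

$$R_{ab}=\phi_{,a}\phi_{,b}+(V+\Lambda)g_{ab},\qquad \Box\phi=V_{,\phi}.\tag{11}$$

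We take

$$V=m^2W(\phi),\qquad W=\tfrac12\phi^2-\frac{\phi^4}{24f^2}+O(\phi^6),\tag{12}$$

with $W$ smooth, even and independent of $m$. This includes the free field of [4, 5], for which $f=\infty$, and the cosine potential $W=f^2[1-\cos(\phi/f)]$.

We introduce $\chi\equiv m\phi$, $\Pi\equiv\partial_t\phi$ and $\psi_i\equiv e_i\phi$. The equation of motion becomes

$$\partial_t\chi=m\Pi,\qquad \partial_t\Pi=-m\chi-\theta\Pi+e_i\psi_i+\Gamma_i\psi_i+\epsilon\chi^3w(\epsilon\chi),\qquad \partial_t\psi_i=e_i\Pi-k_{ij}\psi_j,\tag{13}$$

where $w(\phi)\equiv(\phi-W')/\phi^3$ is smooth and even. The sources in Eqs. (5), (7) and (8) are

$$R_{0j}=\Pi\psi_j,\qquad R_{ij}-\delta_{ij}G_{00}=\psi_i\psi_j-\tfrac12\delta_{ij}(\Pi^2+\psi_l\psi_l),\qquad G_{00}=\mu+\Lambda,\tag{14}$$

where $\mu=\frac12\Pi^2+\frac12\psi_l\psi_l+V$ is the energy density.

Hence $U\equiv(e_i^\alpha,\Gamma_{ijl},k_{ij},\chi,\Pi,\psi_i)$ satisfies

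$$\partial_tU=mLU+J^le_lU+Q(U,U)+\epsilon P(\chi,\epsilon).\tag{15}$$

The $J^l$ are constant symmetric matrices, $Q$ is a constant bilinear map, and $\epsilon P$ is the cubic term in Eq. (13). The matrix $L$ sends $(\chi,\Pi)$ to $(\Pi,-\chi)$ and annihilates the other components. It is constant and antisymmetric, which leads to the following estimate.

**Lemma.** *Let $s\ge3$ and $m\ge1$. Let $U'$ be a smooth field on $[0,T]\times\Sigma$ with $\|U'\|_{s+1}\le K$ which solves Eq. (15) up to a residual $r$. There are constants $\delta,C>0$, depending on $s$, $K$ and $T$ but not on $m$, with the following property. If smooth data satisfy the constraints and*

$$\delta'\equiv\|U(0)-U'(0)\|_s+\int_0^T\|r\|_s\,dt\le\delta,$$

*then the exact solution of Eq. (11) exists in the form (1) on $[0,T]\times\Sigma$, and $\|U-U'\|_s\le C\delta'$ there.*

*Proof.* Smooth data satisfying the constraints have a smooth local development [20]. As $\Sigma$ is compact, it has the form (1) for a short time, and then $U$ obeys Eq. (15). The difference $E=U-U'$ satisfies

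$$\partial_tE=mLE+J^le_lE+J^l(e_l-e_l')U'+Q(U,U)-Q(U',U')+\epsilon(P-P')-r,$$

where $P'$ is $P$ evaluated on $U'$. We apply up to $s$ of the $X_\alpha$ and take the $L^2$ product with the same derivative of $E$. The term $mLE$ contributes zero. After integration by parts, the symmetry of $J^l$ and the Moser product and commutator inequalities [21] bound the contribution of $J^le_lE$ by $C\|e\|_s\|E\|_s^2$. The other terms contain no derivative of $E$. So, while $\|E\|_s\le1$,

$$\frac{d}{dt}\|E\|_s\le C\|E\|_s+\|r\|_s.\tag{16}$$

For small $\delta$, Gronwall's inequality gives $\|E\|_s\le C\delta'<1$ for as long as the solution exists within $[0,T]$.

Suppose it exists only on $[0,T_*)$ with $T_*\le T$. We have a bound on $U$ in $C^1$. The same computation for $U$ itself then gives $d\|U\|_n/dt\le C_n\|U\|_n$ for every $n$, so $U$ extends smoothly to $T_*$. The frame stays nondegenerate because $\partial_t\ln|\det e_i^\alpha|=-\theta$. The limit is a smooth data set satisfying the constraints. Its local development continues the solution past $T_*$, a contradiction. [End of the proof.]

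## 4. Axion

### 4.1 Coherent initial data

A *coherent family* is a family of data satisfying the constraints for which $(h,k,m\phi,\partial_t\phi)$ at $t=0$ is smooth in $(\epsilon,x)\in[0,\epsilon_0]\times\Sigma$. We require that $h$ be positive definite and that $\chi^2+\Pi^2>0$ at $\epsilon=0$. The initial frame is obtained by orthonormalizing the $X_\alpha$.

Since $\psi_i=\epsilon e_i\chi$, the constraints at $\epsilon=0$ are those of the CDM with $\rho_c=\frac12(\chi^2+\Pi^2)$. Conversely, any CDM data are the limit of a coherent family, because the *matched data*

$$h=h_c,\qquad k=k_c,\qquad \phi=0,\qquad \partial_t\phi=\sqrt{2\rho_c}\tag{17}$$

satisfy the axion constraints exactly for every $m$.

### 4.2 The CDM limit

**Theorem 1.** *Consider a CDM solution on $[0,T]\times\Sigma$ and a coherent family tending to its initial data. For all sufficiently large $m$ the exact axion solution exists on $[0,T]\times\Sigma$. There are smooth fields $U_n(t,x,\tau)$, $2\pi$-periodic in $\tau$, such that for every $s$ and $N$*

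$$\sup_{0\le t\le T}\Big\|U-\sum_{n<N}\epsilon^nU_n(t,x,mt)\Big\|_s=O(\epsilon^N).\tag{18}$$

*Moreover, uniformly on $[0,T]$,*

$$\|h-h_c\|_s+\|k-k_c\|_s+\|\mu-\rho_c\|_s=O(\epsilon).\tag{19}$$

*For the matched data, $\|h-h_c\|_s=O(\epsilon^2)$.*

*Proof.* We treat $\tau=mt$ as an independent variable, so that the time derivative becomes $d\equiv\partial_t+m\partial_\tau$. We denote the mean over $\tau$ by $\langle\cdot\rangle$, and the remainder by a subscript "osc".

With $U=e^{\tau L}Z$, Eq. (15) reads $dZ=F(Z,\tau,\epsilon)$. The operator $F$ is smooth in $\epsilon$ and periodic in $\tau$. Its principal part $e^{-\tau L}J^le^{\tau L}e_l$ is symmetric. Inserting a formal series $Z=\sum\epsilon^nZ_n$, we obtain

$$\partial_\tau Z_0=0,\qquad \partial_\tau Z_{n+1}+\partial_tZ_n=F_n.\tag{20}$$

Here $F_0=F(Z_0,\tau,0)$. For $n\ge1$, $F_n$ is the linearization of $F(\cdot,\tau,0)$ at $Z_0$ applied to $Z_n$, plus terms determined by $Z_0,\dots,Z_{n-1}$. Equation (20) has a periodic solution $Z_{n+1}$ exactly when $\partial_t\langle Z_n\rangle=\langle F_n\rangle$.

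For $n=0$, write $\Pi+i\chi=ze^{i\tau}$. The condition gives

$$\partial_tz=-\tfrac12\theta z,\qquad \partial_t\psi_i=-k_{ij}\psi_j,\tag{21}$$

together with the geometric equations, in which $\Pi^2$ is replaced by $\frac12|z|^2$ and $\Pi\psi_j$ by zero. Initially $\psi_i=0$. By Eq. (10), a solution on all of $[0,T]$ is given by the CDM geometry with $\psi_i=0$ and $z=z(0,x)[\rho_c/\rho_c(0,x)]^{1/2}$.

For $n\ge1$, the previous order determines $Z_{n,\rm osc}$. The solvability condition is then a linear symmetric hyperbolic system for $\langle Z_n\rangle$, with smooth coefficients and source. We fix its initial value by requiring $Z_n(0,x,0)$ to be the $n$th Taylor coefficient in $\epsilon$ of the data. It has a unique smooth solution on $[0,T]$ [21]. This defines all the $U_n=e^{\tau L}Z_n$.

The sum $U'=\sum_{n\le N}\epsilon^nU_n(t,x,mt)$ is bounded in every norm $\|\cdot\|_s$. Its residual and its initial error are $O(\epsilon^N)$. The Lemma gives existence and Eq. (18). Equation (19) follows from the form of $U_0$.

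For the matched data the formal problem is invariant under $(\epsilon,\tau,\chi)\to(-\epsilon,-\tau,-\chi)$. By uniqueness, the frame component of $U_1$ is odd in $\tau$. It is also independent of $\tau$, by Eq. (20) with $n=0$, because the frame component of $F_0$ is independent of $\tau$. Hence it vanishes. [End of the proof.]

The approximation is stable. By the Lemma, a small change of the data compatible with the constraints changes the solution on $[0,T]$ by a proportional amount, with a constant independent of $m$.

### 4.3 Einstein equations for the slow fields

From the formal series we define $\bar h\equiv\langle h\rangle$ and $A\equiv\langle\chi e^{-i\tau}\rangle$, both truncated after order $\epsilon^3$. The slow metric and the associated complex field are

$$\bar g\equiv-dt^2+\bar h,\qquad \Psi\equiv\epsilon Ae^{imt}.\tag{22}$$

**Theorem 2.** *The exact solution of Theorem 1 satisfies, in every norm $\|\cdot\|_s$,*

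$$\phi=\Psi+\Psi^*+O(\epsilon^3),\qquad h=\left[1-\tfrac14(\Psi^2+\Psi^{*2})\right]\bar h+O(\epsilon^3).\tag{23}$$

*With all derivatives and contractions taken with $\bar g$,*

$$R_{ab}[\bar g]=2\,{\rm Re}(\Psi_{,a}\Psi^*_{,b})+(V_{\rm eff}+\Lambda)\bar g_{ab}+O(\epsilon^3),\qquad \Box\Psi-m^2(1-2\lambda|\Psi|^2)\Psi=e^{imt}O(\epsilon^3),\tag{24}$$

$$V_{\rm eff}\equiv m^2\left(|\Psi|^2-\lambda|\Psi|^4\right),\qquad \lambda\equiv\frac38+\frac1{4f^2}.\tag{25}$$

*The remainders in Eq. (24) are $O(\epsilon^3)$ together with all their space and time derivatives.*

*Proof.* We first check that the formal series obeys all of Eq. (11), with $\partial_t$ replaced by $d$. The exact solution satisfies the constraints (5), the relation $\psi_i=\epsilon e_i\chi$, and the definition of $\Gamma$ in terms of the frame. None of these contains a time derivative. Inserting Eq. (18) in any of them gives an expansion $\sum\epsilon^n{\cal C}_n(t,x,t/\epsilon)$ that vanishes to all orders.

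For $t>0$ and any $\tau$, take $\epsilon=t/(\tau+2\pi j)$ with $j\to\infty$. Induction on $n$ gives ${\cal C}_n(t,x,\tau)=0$, and continuity covers $t=0$. These relations and Eq. (15) imply the remaining field equations.

We may therefore compute with formal series, leaving $\bar h$ and $A$ untruncated for now. We use one rule repeatedly: if $X$ has zero mean and $dX=O(\epsilon^n)$, then $X=O(\epsilon^{n+1})$. It also holds when an $O(1)$ function of $(t,x)$ is added to $d$. Note that $\Psi=O(\epsilon)$ and $d\Psi=O(1)$.

*(i) The oscillating parts.* Regard $k$ as a mixed tensor in the basis $X_\alpha$, and let ${\bf 1}$ be the identity. Then

$$dh=2hk,\qquad dk+\theta k+{\rm Ric}^{(3)}=D\phi\otimes D\phi+(V+\Lambda){\bf 1}.\tag{26}$$

The rule gives $k_{\rm osc}=O(\epsilon)$ and $h_{\rm osc}=O(\epsilon)$, and then $h_{\rm osc}=O(\epsilon^2)$. The mean of the first equation gives $\langle k\rangle=\bar k+O(\epsilon^3)$, where $\bar k\equiv\frac12\bar h^{-1}\partial_t\bar h$ has trace $\bar\theta$.

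The equation of motion is

$$d^2\phi+\theta\,d\phi-\Delta\phi+V_{,\phi}=0.\tag{27}$$

Multiplied by $\epsilon$, it reads $(\partial_\tau^2+1)\chi+\epsilon(2\partial_t+\bar\theta)\partial_\tau\chi=O(\epsilon^2)$. The harmonics of $\chi$ other than $e^{\pm i\tau}$ are therefore $O(\epsilon^2)$, which gives the first of Eqs. (23). The first harmonic gives

$$d\Psi=(im-\tfrac12\bar\theta)\Psi+O(\epsilon^2).\tag{28}$$

Equation (26) now yields $dk_{\rm osc}=\frac12m^2(\Psi^2+\Psi^{*2}){\bf 1}+O(\epsilon)$. Thus

$$k_{\rm osc}=\eta{\bf 1}+O(\epsilon^2),\qquad \eta\equiv-\tfrac{i}{4}m\Psi^2+{\rm c.c.},\qquad 3\langle\eta^2\rangle=\tfrac38m^2|\Psi|^4.\tag{29}$$

Integrating $dh_{\rm osc}=2\eta\bar h+O(\epsilon^2)$ gives the second of Eqs. (23).

We need the trace to one more order. With $R_{00}=\Pi^2-V-\Lambda$, the oscillating part of the second of Eqs. (4) is

$$(d+\tfrac23\bar\theta)\theta_{\rm osc}=(\tfrac32m^2+im\bar\theta)\Psi^2+{\rm c.c.}+O(\epsilon^2).$$

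By Eq. (28), $(d+\frac23\bar\theta)(\Psi\,d\Psi)=-(2m^2+\frac43im\bar\theta)\Psi^2+O(\epsilon^2)$. Hence

$$\theta_{\rm osc}=-\tfrac34\Psi\,d\Psi+{\rm c.c.}+O(\epsilon^3).\tag{30}$$

*(ii) The mean of Einstein's equations.* Terms linear in the oscillating parts have zero mean. Products of $h_{\rm osc}$, or its spatial derivatives, with $h_{\rm osc}$, $k_{\rm osc}$ or $D\phi\otimes D\phi$ are $O(\epsilon^3)$. The only geometric products that survive are

$$\langle\theta k\rangle=\bar\theta\bar k+3\langle\eta^2\rangle{\bf 1}+O(\epsilon^3),\qquad \langle\theta^2-{\rm tr}\,k^2\rangle=\bar\theta^2-{\rm tr}\,\bar k^2+6\langle\eta^2\rangle+O(\epsilon^3).$$

For the field, orthogonality of the harmonics gives

$$\langle\phi_{,a}\phi_{,b}\rangle=2\,{\rm Re}(\Psi_{,a}\Psi^*_{,b})+O(\epsilon^4),\qquad \langle V\rangle=m^2|\Psi|^2-\frac{m^2|\Psi|^4}{4f^2}+O(\epsilon^4).$$

In the mean of Eq. (26) and of the energy constraint, $V$ is thus replaced by $\langle V\rangle-3\langle\eta^2\rangle=V_{\rm eff}+O(\epsilon^4)$. The momentum constraint receives no correction below $\epsilon^3$. These ten equations are equivalent to the first of Eqs. (24).

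*(iii) The first harmonic of Eq. (27).* By Eqs. (28) and (30), the product $\theta_{\rm osc}\,d\phi$ contributes

$$-\tfrac34\Psi|d\Psi|^2+O(\epsilon^3)=-\tfrac34m^2|\Psi|^2\Psi+O(\epsilon^3).$$

The potential contributes $m^2\Psi-m^2|\Psi|^2\Psi/(2f^2)+O(\epsilon^3)$. The oscillation of $\Delta$ contributes $O(\epsilon^3)$. The remaining terms make up $-\Box\Psi+O(\epsilon^3)$. Since $\frac34+\frac1{2f^2}=2\lambda$, we obtain the second of Eqs. (24).

Finally, write Eq. (24) in terms of $\bar h$ and $A$. Once the factor $e^{imt}$ is removed, both equations are smooth in $\epsilon$ and contain no oscillation. Truncation therefore changes them only by $O(\epsilon^4)$, and the remainders are smooth in $(\epsilon,t,x)$. Equation (18) transfers Eq. (23) to the exact solution. [End of the proof.]

Steps (ii) and (iii) determine $\lambda$ separately, and they agree, as the Bianchi identity requires. Since $2|A|^2=\rho_c+O(\epsilon)$, the oscillating term in Eq. (23) never has vanishing amplitude. The rate $m^{-2}$ in Theorem 1 therefore cannot be improved.

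### 4.4 Evolution to infinite time

In this subsection $\Lambda>0$, and $H$ denotes the constant $\sqrt{\Lambda/3}$.

**Theorem 3.** *Suppose that a CDM solution exists for all $t\ge0$, and that*

$$\big\|(e_c,\ \Gamma_c,\ k_c-H{\bf 1},\ \sqrt{\rho_c})\big\|_{10}\to0\quad\text{as }t\to\infty.\tag{31}$$

*For any coherent family tending to its data and all sufficiently large $m$, the exact axion solution exists for all $t\ge0$, and*

$$\sup_{t\ge0,\ x\in\Sigma}\left(|h-h_c|_{h_c}+\Big|\frac{\mu}{\rho_c}-1\Big|\right)\le\frac Cm.\tag{32}$$

*Proof.* *(i) Global existence.* Define

$$\vartheta\equiv\theta-3H,\qquad \omega\equiv(m^2-\tfrac94H^2)^{1/2},\qquad \tilde\chi\equiv\omega\phi,\qquad \tilde\Pi\equiv\Pi+\tfrac32H\phi.$$

Equation (13) becomes

$$\begin{aligned}
\partial_t\tilde\chi&=\omega\tilde\Pi-\tfrac32H\tilde\chi,\\
\partial_t\tilde\Pi&=-\omega\tilde\chi-\tfrac32H\tilde\Pi-\vartheta\Pi+D_i\psi_i+\epsilon\chi^3w,\\
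\partial_t\psi_i&=e_i\tilde\Pi-\tfrac52H\psi_i-(k_{ij}-H\delta_{ij})\psi_j.
\end{aligned}\tag{33}$$

Let $Y'\equiv(e,\Gamma,\sigma,\tilde\chi,\tilde\Pi,\psi)$ and $Y\equiv(\vartheta,Y')$. Then $Y$ obeys a system of the form (15), with $\omega$ in place of $m$, with uniformly bounded quadratic coefficients, and with an added diagonal damping. The damping rates on the components of $Y'$ are $H\times(1,1,3,\frac32,\frac32,\frac52)$, while $\vartheta$ is undamped.

By Eqs. (7) and (14), the equation for $\vartheta$ is quadratic in $Y'$ alone. Every nonlinear term in the other equations contains a factor from $Y'$. The equation for $e$ contains no spatial derivative. While $\|Y\|_{10}\le\delta_0$, with $\delta_0$ small and independent of $m$, the energy estimate therefore gives

$$\frac{d}{dt}\|Y\|_{10}^2\le-(2H-C\delta_0)\|Y'\|_{10}^2+C\|e\|_{10}\|Y\|_{10}^2,\qquad \frac{d}{dt}\|e\|_{10}\le-\tfrac34H\|e\|_{10}.\tag{34}$$

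By Eq. (31) and Theorem 1, we can fix $T$ so that $\|Y(T)\|_{10}\le\delta_0/3$ for all large $m$. Equation (34) then gives $\|Y\|_{10}\le\frac13\delta_0e^{C\delta_0}\le\frac12\delta_0$ for $t\ge T$. The continuation argument of the Lemma gives global existence. Theorem 1 covers $[0,T]$, so from here on we take $t\ge T$ and set $a\equiv e^{H(t-T)}$.

*(ii) Decay.* We have $\|e\|_{10}\le Ca^{-3/4}$. Treating $J^le_lY$ as a source at the cost of one derivative, we find

$$\frac{d}{dt}\|Y'\|_9\le-\tfrac34H\|Y'\|_9+Ca^{-3/4},$$

so $\|Y'\|_9\le Ca^{-1/2}$. The energy constraint is

$$\tfrac23\vartheta(\vartheta+6H)=\sigma_{ij}\sigma_{ij}-R^{(3)}+2\mu.\tag{35}$$

This and the equation for $\vartheta$ give $\|\vartheta\|_8+\|\partial_t\vartheta\|_8\le Ca^{-1}$.

Equation (33) can now be read as a linear symmetric system with damping at least $\frac32H$. Apart from the rotation, its other coefficients are $O(a^{-1/2})$, which is integrable in time. Hence $\|(\tilde\chi,\tilde\Pi,\psi)\|_8\le Ca^{-3/2}$.

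The same estimates hold for the CDM, with $\sqrt{\rho_c}$ in place of the field variables. From $\partial_t\ln\rho_c=-3H-\vartheta_c$ we also get $\rho_c\ge a^{-3}/C$.

*(iii) Removal of the oscillation.* In this step errors are measured in $\|\cdot\|_6$. Since $\psi_i=e_i\tilde\chi/\omega$, we have $\psi=O(\epsilon a^{-2})$ and $D_i\psi_i=O(\epsilon a^{-5/2})$. Put

$$\nu\equiv\tfrac12(\tilde\chi^2+\tilde\Pi^2),\qquad b\equiv\frac{\tilde\chi\tilde\Pi}{2\omega},\qquad \|b\|_8\le C\epsilon a^{-3}.$$

Equation (33) gives $\partial_tb=\tilde\Pi^2-\nu+O(\epsilon a^{-3})$. Both $\Pi^2$ and $\Pi\tilde\Pi$ therefore equal $\nu+\partial_tb+O(\epsilon a^{-3})$, and

$$\partial_t\nu=-\theta\nu-\vartheta\,\partial_tb+O(\epsilon a^{-4}).$$

We absorb the terms in $\partial_tb$ by defining

$$\hat k\equiv k+\tfrac12b{\bf 1},\qquad \hat\rho\equiv\nu+\vartheta b.\tag{36}$$

Then $(e,\Gamma,\hat k,\hat\rho)$ satisfies the CDM evolution equations and the CDM energy constraint with errors $O(\epsilon a^{-3})$. For the density we have, more precisely,

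$$\partial_t\hat\rho=-\hat\theta\hat\rho+O(\epsilon a^{-4}),\qquad \mu=\hat\rho+O(\epsilon a^{-3}).\tag{37}$$

*(iv) Comparison.* Let $E\equiv\big(e-e_c,\ \Gamma-\Gamma_c,\ \hat k-k_c,\ a(\hat\rho-\rho_c)\big)$. Theorem 1 gives $\|E(T)\|_6\le C\epsilon$. In the equation for $E$, all components except the trace $\hat\theta-\theta_c$ are damped at a rate of at least $H$. By step (ii), all other coefficients are $O(a^{-1/2})$. The energy estimate gives

$$\frac{d}{dt}\|E\|_6\le Ca^{-1/2}\|E\|_6+C\epsilon a^{-3},$$

so $\|E\|_6\le C\epsilon$.

The damped components $E'$ then satisfy $d\|E'\|_5/dt\le-H\|E'\|_5+C\epsilon a^{-1/2}$, so $\|E'\|_5\le C\epsilon a^{-1/2}$. Subtracting the two energy constraints (35) gives $\|\hat\theta-\theta_c\|_4\le C\epsilon a^{-1}$. Thus, in frame components, $|k-k_c|\le C\epsilon a^{-1/2}$.

Write $e_i=(\delta_{ij}+B_{ij})(e_c)_j$. Equations (3) and (37) give

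$$\partial_tB=-(k-H{\bf 1})B+B(k_c-H{\bf 1})-(k-k_c),\qquad \partial_t\frac{\hat\rho}{\rho_c}=-(\hat\theta-\theta_c)\frac{\hat\rho}{\rho_c}+O(\epsilon a^{-1}).$$

The coefficients are integrable in time, and the sources have integrals $O(\epsilon)$. Hence $|B|+|\hat\rho/\rho_c-1|\le C\epsilon$ for all $t\ge T$. With the second of Eqs. (37), this proves Eq. (32). [End of the proof.]

Condition (31) holds for every Friedmann $\Lambda$CDM model with compact slices that expands without bound, whatever its spatial curvature. It also holds for all CDM data sufficiently close to such a model in $\|\cdot\|_{12}$. To see this, apply the Lemma and steps (i) and (ii), with two more derivatives, to the CDM system itself, using local existence for dust [16, 22].

## 5. Relativistic continuity and Euler equations for the axion

We now put Theorem 2 in fluid form, using the relativistic Madelung substitution familiar for complex fields [23]. With $G$ restored, $\lambda=3\pi G+1/(4f^2)$. Write locally $\Psi=|\Psi|e^{imS}$, and define

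$${\cal N}\equiv(-S^{,a}S_{,a})^{-1/2}\equiv1+\delta{\cal N},\qquad u_a\equiv-{\cal N}S_{,a},\qquad \varrho\equiv2m^2|\Psi|^2/{\cal N}.\tag{38}$$

The slices of constant $S$ are orthogonal to $u^a$. They are the axion-comoving slices, and ${\cal N}$ is their lapse function. In this section $\theta$, $\sigma_{ab}$, $R^{(3)}$, $D$ and $\Delta$ refer to these slices in the metric $\bar g$, and an overdot means $u^a\nabla_a$.

The imaginary part of the wave equation in Eq. (24) gives the continuity equation. The Euler equation follows from the definition of $u_a$:

$$\dot\varrho+\theta\varrho=O(m^{-3}),\qquad \dot u_a=D_a\ln{\cal N}.\tag{39}$$

The real part gives

$$\delta{\cal N}=\frac1{2m^2}\left(\frac{\Box\sqrt\varrho}{\sqrt\varrho}+\lambda\varrho\right)+O(m^{-4}).$$

By Eq. (39), $\Box\sqrt\varrho/\sqrt\varrho=\Delta\sqrt\varrho/\sqrt\varrho+\frac12\dot\theta+\frac14\theta^2+O(m^{-2})$. To the same accuracy, Eq. (24) gives

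$$\dot\theta=-\tfrac13\theta^2-\sigma^{ab}\sigma_{ab}-4\pi G\varrho+\Lambda,\qquad \tfrac23\theta^2=16\pi G\varrho+2\Lambda+\sigma^{ab}\sigma_{ab}-R^{(3)}.$$

Substituting these, we obtain

$$\delta{\cal N}=\frac1{2m^2}\left[\frac{\Delta\sqrt\varrho}{\sqrt\varrho}-\frac18R^{(3)}-\frac38\sigma^{ab}\sigma_{ab}+\frac34\Lambda+\Big(3\pi G+\frac1{4f^2}\Big)\varrho\right]+O(m^{-3}).\tag{40}$$

For the divergence of the Euler equation we need $R_{ab}u^au^b=8\pi G(2|\dot\Psi|^2-V_{\rm eff})-\Lambda$. Up to $O(m^{-3})$ we have $2|\dot\Psi|^2=\varrho/{\cal N}+\varrho\theta^2/(4m^2)$ and $V_{\rm eff}=\frac12\varrho{\cal N}-\lambda\varrho^2/(4m^2)$. The Raychaudhuri equation becomes

$$\dot\theta+\tfrac13\theta^2+\sigma^{ab}\sigma_{ab}+4\pi G\varrho-\Lambda=(\Delta+12\pi G\varrho)\,\delta{\cal N}-\frac{2\pi G\varrho}{m^2}(\theta^2+\lambda\varrho)+O(m^{-3}).\tag{41}$$

The other Einstein equations have the source

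$$T_{ab}=\frac{\varrho}{\cal N}u_au_b+\frac1{4m^2}\left[\frac{\varrho_{,a}\varrho_{,b}}{\varrho}-(\Box\varrho+\lambda\varrho^2)\bar g_{ab}\right]+O(m^{-3}).\tag{42}$$

The hydrodynamic equations of [4, 5] are recovered by keeping only the first term in Eq. (40) and only $\Delta\delta{\cal N}$ on the right of Eq. (41), and then specializing the metric. Their velocity variable is $\kappa=3H-\theta$, with $H$ the background Hubble parameter. Their term is the leading one well inside the horizon. The curvature, shear, expansion and $G\varrho$ terms are of the same order in $1/m$, and can compete with it on the horizon scale. The $\Lambda$ term in Eq. (40) reproduces the fractional frequency shift $-3\Lambda/(8m^2)$ found for the background in [10].

The contribution $3\pi G$ to $\lambda$ comes from the oscillation of the metric, so it is missed when only the energy-momentum tensor is averaged. A gravitationally induced self-interaction was found near a Friedmann background by Salehian, Namjoo and Kaiser [7]. Theorem 2 shows that in a general geometry it amounts to the replacement $f^{-2}\to f^{-2}+12\pi G$. For a free axion in a flat Friedmann model, $\Box\varrho=-12\pi G\varrho^2$ to leading order, and Eq. (42) gives the pressure $p=9\pi G\varrho^2/(4m^2)$.

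The oscillating metric in Eq. (23) is

$$h=\left[1-\frac{2\pi G\varrho}{m^2}\cos(2mS)\right]\bar h+O(m^{-3}).\tag{43}$$

The amplitude found by Khmelnitsky and Rubakov in a weak field [6] thus holds in strong fields as well.

Finally, the particle flow $u_a$ is irrotational, but Eq. (42) contains an energy flux $\theta D_a\varrho/(4m^2)$. The energy-frame velocity $u_a+\theta D_a\ln\varrho/(4m^2)$ consequently has a vorticity proportional to $m^{-2}D_{[a}\theta\,D_{b]}\ln\varrho$. The rotational perturbation discussed in [4] refers to the energy frame.

## 6. Discussion

We have shown that the CDM behaviour of the classical axion is a property of exact solutions of Einstein's equations. It requires no expansion in the perturbation amplitude, no symmetry and no truncation of the metric. The averaging assumed in [4, 5] is justified at leading order, and Eqs. (39)–(42) supply the full correction at order $m^{-2}$. Near $\Lambda$CDM models, and more generally under condition (31), the errors in the metric and the density do not accumulate over an infinite time.

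The convergence concerns the metric, its first derivatives and the energy density. It cannot extend to the curvature. The four-dimensional Ricci scalar contains $4V-\Pi^2$, which oscillates with an amplitude of order $\rho_c$ however large $m$ is.

The results have three limitations. First, the CDM solution is held fixed as $m\to\infty$, so the theorems concern scales above the axion Jeans scale. Second, they end at shell crossing, where the constants may diverge and interference between streams must be treated. Third, the axion is the only matter present. The extension to baryons and radiation, and the relativistic multi-stream regime, remain open.
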